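\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Sid}{Sidorenko's conjecture}
\newcommand{\EE}{\mathbb{E}}

\title{Sidorenko's Inequality for Blow-ups via Log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph is called Sidorenko if, among host graphs of a given edge
density, random graphs asymptotically contain the fewest copies of it. Conlon and
Lee proved that a bipartite graph is Sidorenko whenever the numbers of vertices of
each degree on one side satisfy a divisibility condition, and deduced that every
bipartite graph has a Sidorenko blow-up. Their proof, like a later one by
Coregliano, rests on H\"older-type inequalities for graphs built from reflection
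groups.

We give a short, self-contained proof. After the symmetrisation step of Conlon and
Lee, we delete the vertices on one side one at a time. A single application of the
Cauchy--Schwarz inequality shows that the resulting densities form a log-convex
sequence, and this reduces the theorem to the case of a star.
\end{abstract}

\section{Introduction}

How few copies of a fixed bipartite graph $H$ can a large graph of given edge
density contain? Erd\H{o}s and Simonovits~\cite{ES} and Sidorenko~\cite{Sid}
predicted that a random graph is asymptotically optimal. To make this precise, let
$t_H(G)$ be the proportion of all maps $V(H)\to V(G)$ that send edges to edges.

\begin{Sid}
If $H$ is bipartite, then $t_H(G)\geq t_{K_2}(G)^{e(H)}$ for all graphs $G$.
\end{Sid}

We call $H$ \emph{Sidorenko} if this inequality holds for all $G$. The classical
examples are trees, even cycles and complete bipartite graphs~\cite{Sid}.
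Hatami~\cite{Hat} added the weakly norming graphs, among them the hypercubes, and
Conlon, Fox and Sudakov~\cite{CFS} added the bipartite graphs in which some vertex
is joined to the whole of the opposite side. Entropy and convexity arguments then
produced large recursively defined families~\cite{LS,KLL,Sz,CKLL}. A counterexample
to the full conjecture, with $35$ vertices and $66$ edges, has recently been
announced~\cite{OAI}. Our subject is the following sufficient condition, the main
theorem of Conlon and Lee~\cite{CL21}, which refers only to the degrees on one side.

Throughout, $H$ is a bipartite graph with sides $A$ and $B$, we write
$m=|A|\geq 1$, and $d_k$ counts the vertices of $B$ that have degree $k$.

\begin{theorem}[Conlon--Lee]\label{thm:CL}
Let $r$ be the largest degree in $B$. If $d_k$ is a multiple of
$\binom{m}{r}\binom{r}{k}$ for $k=1,\dots,r$, then $H$ is Sidorenko.
\end{theorem}

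The proof in~\cite{CL21} starts with a short averaging argument, the H\"older
trick, which replaces $H$ by a highly symmetric graph. The real work lies in
showing that this new graph is Sidorenko. Its density is rewritten as that of an
auxiliary hypergraph, which is shown to be a reflection hypergraph and is therefore
weakly norming by~\cite{CL17}. This reduces the problem to a smaller graph, to
which the theorem of~\cite{CFS} applies. Coregliano~\cite{Cor} gave a second proof,
which yields a stronger result (Theorem~\ref{thm:Cor} below). He develops one-sided
versions of the reflection graphs and percolating sequences of~\cite{CL17} and
derives a H\"older-type inequality from them.

We keep the H\"older trick and replace everything after it by one application of
the Cauchy--Schwarz inequality and one of Jensen's inequality. No reflection
groups, hypergraphs, graph norms or percolating sequences are needed, and we quote
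no earlier case of the conjecture. The argument naturally gives the following
statement.

\begin{theorem}\label{thm:main}
If $d_k$ is a multiple of $\binom{m}{k}$ for $k=1,\dots,m$, then $H$ is Sidorenko.
\end{theorem}

This contains Theorem~\ref{thm:CL}, because
$\binom{m}{r}\binom{r}{k}=\binom{m}{k}\binom{m-k}{r-k}$ for $k\leq r$ and $d_k=0$
for $k>r$. As in~\cite{CL21}, there is an immediate consequence for the blow-up
$H_A^p$, in which each vertex of $B$ is replaced by $p$ vertices with the same
neighbourhood, since this operation multiplies every $d_k$ by $p$.

\begin{corollary}
The graph $H_A^p$ is Sidorenko whenever $p$ is a common multiple of
$\binom{m}{1},\dots,\binom{m}{m}$, for instance when $p=m!$.
\end{corollary}

These statements are covered by~\cite{Cor}, so our contribution is the proof, and
its ingredients have precedents. Applying Cauchy--Schwarz across a symmetry that
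cuts a graph in two is the basic step of~\cite{CL17}. The idea of removing the
edges at all but one vertex of $A$, so as to compare with a star, appears
in~\cite[Remark~2.13]{Cor}. Sah, Sawhney, Stoner and Zhao~\cite[Section~5]{SSSZ}
use a similar log-convexity argument for cliques with vertex weights. The
observation made here is that, for the graphs produced by the H\"older trick, the
Cauchy--Schwarz step never needs to leave a single chain of $m+1$ induced
subgraphs. This is what makes the general machinery unnecessary.

We work with \emph{graphons}, that is, measurable functions
$W:[0,1]^2\to[0,1]$ with $W(x,y)=W(y,x)$, and put
\[
t_H(W)=\EE\Bigg[\prod_{uv\in E(H)}W(x_u,x_v)\Bigg].
\]
Here and below, all variables are independent and uniform on $[0,1]$. The adjacency
matrix of a graph, viewed as a step function, is a graphon with the same densities,
so it is enough to prove that $t_H(W)\geq t_{K_2}(W)^{e(H)}$ for all $W$. By
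passing to $\max(W,\varepsilon)$ and letting $\varepsilon\to0$, we may and will
assume that $W$ is bounded below by a positive constant. Finally, we identify $A$
with $[m]=\{1,\dots,m\}$.

\section{A motivating example}

The idea is already visible for the cycle $C_6$, though nothing later depends on
this example. Take $A=\{1,2,3\}$ and $B=\{12,13,23\}$, with each pair joined to its
two elements. Deleting $3$, then $2$, then $1$ leaves, apart from isolated
vertices, a path with four edges, then a path with two edges, then nothing. Let
$t_3=t_{C_6}(W)$, $t_2$, $t_1$ and $t_0=1$ be the successive densities.

The opposite vertices $1$ and $23$ cut the cycle into two identical halves, one
containing $2$ and the other containing $3$. Given $x_1$ and $x_{23}$, each half
contributes
\[
f=\EE_{x,y}\big[W(x_1,y)W(x,y)W(x,x_{23})\big]
\qquad\text{or}\qquad
g=\EE_{y}\big[W(x_1,y)\big],
\]
according to whether its vertex from $\{2,3\}$ is present or deleted. Thus
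$t_3=\EE[f^2]$, $t_2=\EE[fg]$ and $t_1=\EE[g^2]$, and Cauchy--Schwarz gives
$t_2^2\leq t_1t_3$. Cutting the four-edge path at its middle vertex gives
$t_1^2\leq t_0t_2$ in the same way. Hence $t_3/t_2\geq t_2/t_1\geq t_1$, and so
$t_3\geq t_1^3\geq t_{K_2}(W)^6$.

\section{Log-convex homomorphism densities}

Call a bipartite graph $J$ with sides $[m]$ and $B'$ \emph{exchangeable} if, for
$I\subseteq[m]$, the number of vertices in $B'$ whose neighbourhood is exactly $I$
depends only on $|I|$. The aim of this section is the following.

\begin{theorem}\label{thm:exch}
If $J$ is exchangeable, then $t_J(W)\geq t_{K_2}(W)^{e(J)}$.
\end{theorem}

For $0\leq s\leq m$, let $J_s$ be the subgraph of $J$ induced on $[s]\cup B'$ and
let $t_s=t_{J_s}(W)$.

\begin{lemma}\label{lem:convex}
If $J$ is exchangeable, then $t_s^2\leq t_{s-1}t_{s+1}$ for $1\leq s\leq m-1$.
\end{lemma}

\begin{proof}
Partition the vertices of $J_{s+1}$ into
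\[
L=\{s\}\cup\big(N(s)\setminus N(s+1)\big),\qquad
R=\{s+1\}\cup\big(N(s+1)\setminus N(s)\big)
\]
and the set $C$ of all remaining vertices. No edge joins $L$ to $R$.

For each $I\subseteq[m]\setminus\{s,s+1\}$, the graph $J$ has as many vertices with
neighbourhood $I\cup\{s\}$ as with neighbourhood $I\cup\{s+1\}$, so we may pair
them up. Swap the two vertices in every pair, and swap $s$ with $s+1$. Since each
vertex of $C$ is adjacent to both or neither of $s$ and $s+1$, this is an
automorphism of $J_{s+1}$. It exchanges $L$ with $R$ and fixes every vertex of $C$.

Now fix the variables indexed by $C$. Let $w$ be the product of $W(x_u,x_v)$ over
the edges $uv$ inside $C$. Let $f$ be the expectation, over the variables indexed
by $L$, of the corresponding product over the edges of $J_{s+1}$ that meet $L$.
Define $g$ in the same way as $f$, but omitting the edges at $s$. By the
automorphism, using $R$ and $s+1$ in place of $L$ and $s$ gives the same two
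functions $f$ and $g$. Therefore
\[
t_{s+1}=\EE[wf^2],\qquad t_s=\EE[wfg],\qquad t_{s-1}=\EE[wg^2].
\]
As $w\geq0$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exch}]
By Lemma~\ref{lem:convex}, the ratios $t_s/t_{s-1}$, $1\leq s\leq m$, are
non-decreasing. Since $t_0=1$, the first ratio is $t_1$ and their product is $t_m$,
so $t_m\geq t_1^m$. By exchangeability, all vertices of $[m]$ have the same degree
$D=e(J)/m$, and $J_1$ is a star with $D$ edges together with isolated vertices.
Jensen's inequality now gives
\[
t_J(W)=t_m\geq t_1^m=\Big(\EE_x\big[(\EE_yW(x,y))^D\big]\Big)^m
\geq t_{K_2}(W)^{Dm}=t_{K_2}(W)^{e(J)}.\qedhere
\]
\end{proof}

\section{The H\"older trick}

It remains to pass from $H$ to an exchangeable graph. This step is due to Conlon
and Lee~\cite[Section~4]{CL21}, who trace it to~\cite{CKLL}. We prove it here using
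the inequality of arithmetic and geometric means. For $I\subseteq[m]$ and
$0\leq k\leq m$, put
\[
\rho(x_I)=\EE_y\Bigg[\prod_{i\in I}W(x_i,y)\Bigg]
\qquad\text{and}\qquad
\alpha_k=d_k\Big/\binom{m}{k}.
\]

\begin{lemma}\label{lem:holder}
For every $H$,
\[
t_H(W)\geq\EE\Bigg[\prod_{I\subseteq[m]}\rho(x_I)^{\alpha_{|I|}}\Bigg].
\]
\end{lemma}

\begin{proof}
Integrating out the variables indexed by $B$ gives
$t_H(W)=\EE\big[\prod_{b\in B}\rho(x_{N(b)})\big]$, and permuting $x_1,\dots,x_m$
does not change this expectation. Averaging over all permutations $\sigma$ of
$[m]$, we obtain
\[
t_H(W)=\EE\Bigg[\frac1{m!}\sum_{\sigma}\prod_{b\in B}\rho(x_{\sigma(N(b))})\Bigg]
\geq\EE\Bigg[\prod_{b\in B}\prod_{\sigma}\rho(x_{\sigma(N(b))})^{1/m!}\Bigg].
\]
If $b$ has degree $k$, then $\sigma(N(b))$ equals a given $k$-set $I$ for a
proportion $1/\binom{m}{k}$ of all $\sigma$. The total exponent of $\rho(x_I)$ on
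the right is therefore $\alpha_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:CL} and~\ref{thm:main}]
Under either hypothesis, every $\alpha_k$ is an integer. Let $J$ be the
exchangeable graph in which each $I\subseteq[m]$ is the neighbourhood of exactly
$\alpha_{|I|}$ vertices of $B'$. The right-hand side in Lemma~\ref{lem:holder} is
then $t_J(W)$, and $e(J)=\sum_k k\binom{m}{k}\alpha_k=\sum_k kd_k=e(H)$. By
Theorem~\ref{thm:exch},
\[
t_H(W)\geq t_J(W)\geq t_{K_2}(W)^{e(H)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Divisibility was used only to make the exponents $\alpha_k$ integers. The
log-convexity in Lemma~\ref{lem:convex} persists for real exponents, provided that
none of $\alpha_2,\dots,\alpha_m$ lies strictly between $0$ and $1$. The same
method therefore recovers the following result of Coregliano~\cite{Cor}, who also
proves a version with vertex weights.

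\begin{theorem}[Coregliano]\label{thm:Cor}
If, for each $k=2,\dots,m$, either $d_k=0$ or $d_k\geq\binom{m}{k}$, then $H$ is
Sidorenko.
\end{theorem}

This includes the second theorem of Conlon and Lee~\cite[Theorem~1.2]{CL21}, in
which all vertices of $B$ have degree $r$ and $|B|\geq\binom{m}{r}$. The additional
argument plays no part in the proof of Theorem~\ref{thm:CL}, so we give it in the
appendix.

\appendix
\section{Real exponents}

Call $Q:[0,1]^2\to\mathbb{R}$ a \emph{Gram kernel} if
$Q(u,v)=\int h(u,y)h(v,y)\,d\nu(y)$ for some finite measure $\nu$ and some bounded
measurable real function $h$. Such a kernel satisfies
$\EE[f(u)f(v)Q(u,v)]\geq0$ for every bounded measurable $f$. Non-negative
multiples, sums and products of Gram kernels are again Gram kernels, as one sees by
rescaling the measure and by taking disjoint unions and products of measure spaces.

\begin{lemma}\label{lem:gram}
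Let $K_1,\dots,K_n$ be positive functions on $[0,1]^2$ such that each $K_i-1$ is a
Gram kernel, and let $\gamma_1,\dots,\gamma_n\geq1$ be real. Then, for every
bounded measurable $f\geq0$,
\[
\EE\Bigg[f(u)f(v)\prod_{i}K_i(u,v)^{\gamma_i}\Bigg]\geq\big(\EE f\big)^2.
\]
\end{lemma}

\begin{proof}
Let $K=\prod_iK_i$. The inequalities $e^z\geq1+z$ and $\log z\geq1-1/z$ give
\[
\prod_iK_i^{\gamma_i}=K\exp\Big(\sum_i(\gamma_i-1)\log K_i\Big)
\geq K+\sum_i(\gamma_i-1)(K_i-1)\prod_{j\neq i}K_j.
\]
As a polynomial in the kernels $K_i-1$, the right-hand side has non-negative
coefficients and constant term $1$, so it equals $1$ plus a Gram kernel. Now
multiply by $f(u)f(v)$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cor}]
If $d_k=0$ for all $k\geq2$, then every component of $H$ is a star or a single
vertex, and Jensen's inequality applies to each. We may therefore assume that some
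$\alpha_k$ with $k\geq2$ is at least $1$, so that
$D:=e(H)/m=\sum_{k\geq1}\binom{m-1}{k-1}\alpha_k\geq1$. For $0\leq s\leq m$, define
\[
t_s=\EE\Bigg[\prod_{I\subseteq[m]}\rho(x_{I\cap[s]})^{\alpha_{|I|}}\Bigg].
\]
Then $t_0=1$, $t_1=\EE[\rho(x_{\{1\}})^D]\geq t_{K_2}(W)^D$ and, by
Lemma~\ref{lem:holder}, $t_H(W)\geq t_m$. As in the proof of
Theorem~\ref{thm:exch}, it suffices to show that $t_s^2\leq t_{s-1}t_{s+1}$ for
$1\leq s\leq m-1$.

Fix $x_1,\dots,x_{s-1}$ and write $u=x_s$ and $v=x_{s+1}$. From now on, $I$ ranges
over the subsets of $[m]\setminus\{s,s+1\}$ and $I'=I\cap[s-1]$. Let $\nu_I$ be the
probability measure on $[0,1]$ with density
$\prod_{i\in I'}W(x_i,y)/\rho(x_{I'})$, and put
\[
a_I(u)=\int W(u,y)\,d\nu_I(y),\qquad
K_I(u,v)=\int\frac{W(u,y)}{a_I(u)}\,\frac{W(v,y)}{a_I(v)}\,d\nu_I(y).
\]
Then $K_I$ is positive and $K_I-1$ is a Gram kernel, with
$h(u,y)=W(u,y)/a_I(u)-1$. Adding $s$, $s+1$ or both to $I'$ multiplies
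$\rho(x_{I'})$ by $a_I(u)$, $a_I(v)$ or $a_I(u)a_I(v)K_I(u,v)$, respectively.
Hence, if $w$ is the integrand of $t_{s-1}$ and
$f(u)=\prod_Ia_I(u)^{\alpha_{|I|+1}+\alpha_{|I|+2}}$, the integrands of $t_s$ and
$t_{s+1}$ are
\[
wf(u)\qquad\text{and}\qquad wf(u)f(v)\prod_IK_I(u,v)^{\alpha_{|I|+2}}.
\]
Each exponent $\alpha_{|I|+2}$ is either $0$ or at least $1$. Applying
Lemma~\ref{lem:gram} in the variables $u$ and $v$, and then the Cauchy--Schwarz
inequality in $x_1,\dots,x_{s-1}$, we conclude that
\[
t_{s-1}t_{s+1}\geq\EE[w]\;\EE\big[w\,(\EE_uf(u))^2\big]
\geq\big(\EE\big[w\,\EE_uf(u)\big]\big)^2=t_s^2.\qedhere
\]
\end{proof}

\end{document}
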